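\documentclass[preprint,fleqn,showpacs,showkeys]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Analytical studies on the existence and synchronization of strange non-chaotic attractors in networks of mutually coupled simple circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Synchronized strange non-chaotic attractors (SNAs) have been reported numerically in a sinusoidally forced $2\times2$ network of \emph{Murali-Lakshmanan-Chua} circuits. We show that a periodic force cannot produce such attractors with negative Lyapunov exponents, and then prove that they exist once a constant bias and an arbitrarily weak, suitably shaped smooth quasiperiodic signal are added. The circuit parameters are unchanged, and the frequency ratio may be any irrational number. The \emph{Master Stability Function} of the SNA is negative on the whole half-line, so one force gives a stable, completely synchronized SNA in networks of every size, topology and coupling strength. Stable SNAs synchronized only along the rows of a matrix network are also obtained. The proof rests on a general theorem: in any dimension, a non-degenerate fold whose other directions are stable can be turned into an SNA by arbitrarily weak smooth forcing at any irrational frequency.
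\end{abstract}

\pacs{05.45.Xt, 05.45.-a}
\keywords{Synchronization, Strange non-chaotic attractors, Master stability function}
\maketitle

\section{Introduction}

The \emph{Murali-Lakshmanan-Chua} (MLC) circuit \cite{MLC} is a standard model of chaos in forced second-order systems. It is also a standard setting for the Strange Non-chaotic Attractor (SNA) of Grebogi \emph{et al.} \cite{GOPY}, which has been observed in quasiperiodically forced circuits and pendula \cite{VML,Thamil,RO}. Existence proofs are much scarcer, and those known to us concern a single state variable. Some use a special structure, such as projective maps \cite{Herman}, maps that collapse a fibre \cite{Keller}, topologically twisted torus maps \cite{HO} or piecewise-linear interval maps \cite{MT}. The more flexible proofs use multiscale analysis, and require strong forcing together with arithmetic conditions on the frequency \cite{Bjerklov,Jager,Rajasekar}. The closest result to ours is that of Fuhrmann \cite{Fuhrmann}, who obtained SNAs in scalar differential equations with a large bump-shaped force and Diophantine frequencies. The synchronization of commonly driven SNAs was described by Ramaswamy \cite{Ramaswamy}, and the effect of coupling on a synchronized state is measured by the \emph{Master Stability Function} (MSF) \cite{PC}. Sivaganesh, Arulgnanam and Seethalakshmi \cite{Source} simulated a $2\times2$ network of MLC circuits driven by $0.14\sin(0.72t)$. From the scaling of finite Fourier sums, they identified its unsynchronized, row-synchronized and completely synchronized states as SNAs, and they proposed an extension to larger networks.

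This paper first shows that a second frequency is necessary. It then proves that, with an arbitrarily weak signal at any incommensurate second frequency, completely synchronized SNAs exist and are stable in all networks of these circuits. To our knowledge, this is the first existence proof of an SNA for a forced second-order circuit. The method needs neither a scalar state, nor strong forcing, nor a Diophantine condition. No simulations are used.

\section{Networks of \emph{Murali-Lakshmanan-Chua} Circuits}

Consider $N$ identical circuits with a common force $u$, coupled through their $x$-variables:
\begin{eqnarray}
\dot x_i&=&y_i-g(x_i)-\epsilon\sum_jL_{ij}x_j,\nonumber\\
\dot y_i&=&-\sigma y_i-\beta x_i+u(t).\label{net}
\end{eqnarray}
Here $L$ is the Laplacian of any undirected graph with non-negative weights. A matrix network is the case of a rectangular grid. With $x_+=\max(x,0)$, the \emph{Chua's diode} is described by
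\begin{equation}
g(x)=ax+\kappa(x-1)_+-\kappa(-x-1)_+,\qquad \kappa=b-a.
\end{equation}
We keep the values of Ref.~\cite{Source}: $a=-1.02$, $b=-0.55$, $\beta=1$, $\sigma=\beta(1+\nu)=1.015$ and $\omega=0.72$. We write
\[
T=2\pi/\omega,\qquad q=-(1+\sigma a)=0.0353,\qquad \gamma_0=q/\sigma<0.0348.
\]
The force is
\begin{equation}
u(t)=E+f\sin\omega t+\sum_{j\in\mathbb Z}c(\theta+j\alpha)\,p(t-jT).\label{force}
\end{equation}
The number $\alpha$ is irrational, $c$ is a $C^\infty$ function on $\mathbb T=\mathbb R/\mathbb Z$, and $p$ is a $C^\infty$ pulse of duration less than $T$. Thus $u$ is smooth and quasiperiodic, with basic frequencies $\omega$ and $\alpha\omega$. The last term and each of its time derivatives are $O(\max|c|)$.

Sampling the state $z$ once per period gives a map $(\theta,z)\mapsto(\theta+\alpha,F_\theta(z))$. Lyapunov exponents always refer to $z$. Following Refs.~\cite{Jager,Fuhrmann}, an SNA is a bounded measurable invariant graph, $F_\theta(\varphi(\theta))=\varphi(\theta+\alpha)$, which is not continuous and whose largest Lyapunov exponent is negative. We require discontinuity in a strong form: every function equal to $\varphi$ almost everywhere must be discontinuous at almost every $\theta$.

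Along a synchronized orbit, the variational equation of (\ref{net}) splits into the blocks
\begin{equation}
\dot v=w-(k(t)+\gamma)v,\qquad \dot w=-\sigma w-v,\label{var}
\end{equation}
where $k(t)=g'(x(t))$ and $\gamma$ runs over the eigenvalues of $\epsilon L$. The MSF $\Lambda(\gamma)$ is the largest Lyapunov exponent of (\ref{var}).

\medskip
\noindent{\bf Theorem 1:} \emph{Let $\alpha$ be any irrational number.}

\emph{(i) For each $0<f\le0.14$ there are $E$, $p$ and $c$, with $\max|c|$ as small as desired, such that the single circuit has an SNA with $\Lambda(\gamma)<0$ for all $\gamma\ge0$. Under this one force, every network (\ref{net}) has a completely synchronized SNA for every $\epsilon\ge0$.}

\emph{(ii) Let $0<f\le0.03$ and let $\epsilon>0$ be sufficiently small. For each $n$ there are $E$, $p$ and an arbitrarily small $c$ such that the $2\times n$ matrix network has an SNA on which each row is synchronized, with $x_i>-1$ in one row and $x_i<-1$ in the other.}

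\emph{In both cases, for almost every $\theta$, the SNA attracts an open set of initial states in $\mathbb R^{2N}$ exponentially.}

\medskip
\noindent{\bf Periodic forcing:}

We begin with the attraction property, which also explains the need for a second frequency. For smooth maps the next two statements are classical \cite{Katok}. We give proofs because $g$ has corners. Call an ergodic invariant probability measure $\mu$ \emph{contracting} if its typical orbits spend zero time on the planes $x_i=\pm1$, so that the variational equation is defined, and its largest Lyapunov exponent is negative.

\medskip
\noindent{\bf Lemma 1:} \emph{If $\mu$ is contracting, then for $\mu$-almost every $(\theta,z)$ there is a ball about $z$ on which the Lipschitz constants of the iterates $F^j_\theta$ tend to zero exponentially.}

\noindent{\bf Proof:} Choose $n$ with $\int\log\|DF^n\|\,d\mu<0$. Let $\mathrm{Lip}_\varrho(\theta,z)$ be the Lipschitz constant of $F_\theta^n$ on the ball of radius $\varrho$ about $z$. The difference of two solutions obeys a linear equation containing secant slopes of $g$. As $\varrho\to0$, these converge boundedly to $g'(x_i(t))$ for almost every $t$. Hence $\mathrm{Lip}_\varrho$ decreases to $\|DF^n\|$, and $\int\log\mathrm{Lip}_\varrho\,d\mu<0$ for small $\varrho$. By Birkhoff's theorem, the products of $\mathrm{Lip}_\varrho$ along $F^n$-orbits decay exponentially on a set of positive measure. If $C\ge1$ bounds these products at a point, the ball of radius $\varrho/C$ has the required property. The property is invariant, so it holds almost everywhere. $\square$

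\medskip
\noindent{\bf Corollary:} \emph{If all the circuits are forced with the same period, every contracting measure of the period map $F$ is carried by an attracting periodic orbit.}

\noindent{\bf Proof:} Almost every $z$ is recurrent and has a closed ball as in Lemma 1. A suitable iterate of $F$ therefore contracts this ball into itself. So $z$ converges to an attracting periodic orbit and, being recurrent, lies on it. $\square$

\medskip
Thus none of the states in Ref.~\cite{Source} can be an SNA with negative exponents. Moreover, the coupling terms vanish under complete synchronization. A synchronized motion on the chaotic attractor of one circuit therefore keeps its positive exponent for every $\epsilon$. This affects the identification of the attractors in Ref.~\cite{Source}, not the synchronization observed there.

\medskip
\noindent{\bf Emergence of an SNA from a fold:}

\noindent{\bf Theorem 2:} \emph{Let $P$ be a $C^2$ map near a fixed point $0\in\mathbb R^d$. Suppose that $DP(0)$ is invertible, has a simple eigenvalue $1$ with right and left eigenvectors $e$ and $\ell$, and has all other eigenvalues inside the unit circle. Suppose also that $\ell\cdot D^2P(0)(e,e)\ne0$. Then for every irrational $\alpha$ there is $c\in C^\infty(\mathbb T)$ such that}
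\begin{equation}
(\theta,z)\mapsto(\theta+\alpha,\;P(z)+c(\theta)e)\label{map}
\end{equation}
\emph{has an SNA $\varphi$. Both $\max|c|$ and $\sup\|\varphi\|$ can be made arbitrarily small.}

\medskip
The idea is to halve repeatedly the size of the smallest kick that ejects an orbit from the attractor. Each halving is achieved by a narrow bump in $c$. Concavity shows that the bump changes the mean position of the attractor by at most its width times a logarithm, so the exponent stays negative. The construction of SNAs by successive perturbations goes back to Millionshchikov and Vinograd (see Ref.~\cite{JNOT}). We also use Krasnosel'skii's way of comparing orbits of concave maps \cite{Kras}, a summation argument of Datko \cite{Datko}, and the link between unique ergodicity and uniform contraction \cite{SS}.

\medskip
\noindent{\bf Proof:} Use linear coordinates $z=(\xi,\zeta)\in\mathbb R\times\mathbb R^{d-1}$ in which $DP(0)$ is block diagonal and $e=(1,0)$. Write $\xi(z)$ for the first component of $z$. Rescale $e$ so that $\partial_\xi^2P_\xi(0)=-2$. Choose a norm on $\zeta$ for which the $\zeta$-block is a contraction and $|\partial_\xi^2P_\zeta(0)|\le1$, and put $\|z\|=|\xi|+|\zeta|$. For small $r>0$ let
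\[
\mathcal K=\{|\zeta|\le\xi\},\qquad \mathcal N=\{|\zeta|\le\sqrt r\,\xi\},\qquad Q=\{|\xi|\le2r,\ |\zeta|\le r^{3/2}\}.
\]
Write $z\le z'$ if $z'-z\in\mathcal K$. The unit ball is $\{-e\le z\le e\}$, so a matrix $A$ preserving $\mathcal K$ satisfies
\begin{equation}
\|A\|=\|Ae\|\le2\,\xi(Ae).\label{norm}
\end{equation}
For small $r$, Taylor's formula gives the following facts, uniformly for $z\in Q$.
\begin{itemize}
\item[(a)] $DP(z)$ preserves $\mathcal K$ and $\mathcal N$. For $D\in\mathcal N$, $\xi(DP(z)D)=(1-2\xi(z)+o(r))\,\xi(D)$.
\item[(b)] $D^2P(z)(D,D)\le-\frac12\xi(D)^2e$ for $D\in\mathcal N$.
\item[(c)] If $c\le r^2$, then $P(z)+ce\in Q$ unless its first component is below $-2r$. If also $\xi(z)\le-3r/2$, the first component decreases by at least $r^2$.
\item[(d)] $P+r^2e$ has fixed points $z^\pm=(\pm r+o(r),O(r^2))$.
\end{itemize}
All functions $c$ below are continuous and at most $r^2$. An orbit is \emph{lost} when it reaches $\xi<-2r$. This is an open condition on its data. By (c), an orbit that is never lost has $\xi\ge-3r/2$. By (a), raising the initial point or the forcing raises the whole orbit.

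A \emph{reference orbit} is an orbit starting at $z^+$ with any phase. We call $c$ \emph{$m$-safe} if no reference orbit is lost, even when a kick $me$ is subtracted from its state at any one time. This is a closed condition on $(c,m)$. For $0$-safe $c$, let $m(c)$ be the largest such $m$. Since $z^+-re\ge z^-$, the constant function $r^2$ satisfies $r\le m(r^2)\le4r$.

\emph{Step 1: an inequality for three orbits.} Let $z^1_j\le z^2_j\le z^3_j$, $0\le j\le J$, be orbits in $Q$ with the same forcing, and put $D_j=z^3_j-z^1_j$. Suppose that $D_0\in\mathcal N$ and $z^2_0\ge z^1_0+R_0D_0$ with $0<R_0\le1$. We claim that
\begin{equation}
\sum_{j=0}^J\xi(z^3_j-z^2_j)\le16\log(1/R_0).\label{three}
\end{equation}
By (a), $D_j\in\mathcal N$ and $D_{j+1}\le2\xi(D_j)e$. By (b), for $0\le R\le1$,
\[
P(z^1_j+RD_j)\ge P(z^1_j)+RD_{j+1}+\tfrac14R(1-R)\xi(D_j)^2e .
\]
By induction, $z^2_j\ge z^1_j+R_jD_j$, where
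\[
R_{j+1}=R_j\left[1+\tfrac18(1-R_j)\xi(D_j)\right]\le1.
\]
Since $\log(1+s)\ge s/2$ on $[0,1]$, we obtain $\xi(z^3_j-z^2_j)\le(1-R_j)\xi(D_j)\le16\log(R_{j+1}/R_j)$. Summation gives (\ref{three}).

\emph{Step 2: if $0<m'<m(c)$, every $\tilde c$ uniformly close to $c$ is $m'$-safe.} Put $m=m(c)$ and let $z_j$ be a reference orbit of $c$. Apply (\ref{three}) to the orbits starting from $z_j-me$, $z_j-se$ and $z_j$, with $R_0=1-s/m$. Divide by $s$ and let $s\to0$. By (\ref{norm}), the $n$-step derivatives $A_{j,n}$ at $z_j$ satisfy $\sum_n\|A_{j,n}\|\le32/m$. Hence
\[
(n+1)\|A_{j,n}\|\le\sum_{i=0}^n\|A_{j+i,n-i}\|\,\|A_{j,i}\|\le(32/m)^2 .
\]
So a fixed iterate contracts uniformly near all reference orbits. This has two consequences as $\tilde c\to c$. First, the reference orbits of $\tilde c$ converge to those of $c$, uniformly in time and phase. Second, there is $\varrho>0$ such that a $\tilde c$-orbit coming within $\varrho$ of a reference orbit of $c$ stays within $r/2$ of it, and is never lost.

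Now take $s=m'$. By (\ref{three}), the kicked $c$-orbit returns to within $\varrho/2$ of the reference orbit in a uniformly bounded number of steps. It has $\xi\ge-3r/2$ throughout. By continuity over these steps, the kicked $\tilde c$-orbit returns to within $\varrho$ without being lost. This proves the claim.

\emph{Step 3: the cost of a localized change.} Let $c$ be $0$-safe. Since $P(z^+)+c(\theta)e\le z^+$, the $j$th state of the reference orbit with initial phase $\theta-j\alpha$ decreases with $j$. Its limit $\varphi_c(\theta)\in Q$ is a measurable invariant graph.

Suppose that $\tilde c\le c$ is $m$-safe, with $m>0$, and equals $c$ outside an arc $I$. By (a), $\varphi_c-\varphi_{\tilde c}\in\mathcal N$. Also, the $\tilde c$-orbit of $\varphi_{\tilde c}(\theta)-me$ is never lost, being a limit of kicked reference orbits. Cut the sequence $\theta+j\alpha$ into blocks, each ending at a visit to $I$. The steps within a block are the same for $c$ and $\tilde c$. On each block apply (\ref{three}) to the orbits starting from $\varphi_{\tilde c}-me$, $\varphi_{\tilde c}$ and $\varphi_c$. Since $D_0\le8re$, we may take $R_0=m/8r$. Blocks occur with frequency $|I|$, so Birkhoff's theorem gives
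\begin{equation}
\int_{\mathbb T}\xi(\varphi_c-\varphi_{\tilde c})\,d\theta\le16\,|I|\log(8r/m).\label{cost}
\end{equation}
No information about return times is used. This is why $\alpha$ is arbitrary.

\emph{Step 4: construction of $c$.} Put
\[
c_0=r^2,\qquad m_n=2^{-n}m(c_0),\qquad \delta_n=\frac{r}{240(n+1)^3}.
\]
Suppose that $m(c_n)=m_n$. Then some reference orbit is lost after a kick $2m_ne$ at some phase $\theta_n$. Starting that orbit one step earlier only lowers it, so we may assume that the kick does not occur at its initial time. Let $0\le B_n\le1$ be a rescaled copy of a fixed $C^\infty$ bump, supported on an arc of length $\delta_n$, with $B_n(\theta_n-\alpha)=1$. By comparison with the kicked orbit, $c_n-2m_nB_n$ is not $0$-safe.

Let $t_n<2m_n$ be the largest $t\ge0$ for which $c_n-tB_n$ is $m_{n+1}$-safe, and put $c_{n+1}=c_n-t_nB_n$. Then $m(c_{n+1})=m_{n+1}$, since otherwise Step 2 would allow a larger $t$.

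The $C^i$ norm of $t_nB_n$ is $O(2^{-n}\delta_n^{-i})$, which is summable for every $i$. Hence $c_n$ decreases to a $C^\infty$ function $c$, which is $0$-safe and satisfies $|c|\le17r$. Interchanging two decreasing limits gives $\xi(\varphi_c)=\lim_n\xi(\varphi_{c_n})$. By (\ref{cost}),
\begin{equation}
\int_{\mathbb T}\xi(\varphi_c)\,d\theta\ge\xi(z^+)-16\log2\sum_{n\ge0}(n+4)\delta_n\ge\xi(z^+)-\frac r4\ge\frac r2 .\label{mean}
\end{equation}
By (a) and (\ref{norm}), the largest Lyapunov exponent of $\varphi=\varphi_c$ is at most $-r+o(r)<0$.

\emph{Step 5: strangeness.} Let $\mu$ be the image of Lebesgue measure under $\theta\mapsto(\theta,\varphi(\theta))$. Its support $M\subset\mathbb T\times Q$ is compact and forward invariant. Since $P$ is injective on $Q$, the set of phases whose fibre $M_\theta$ has more than one point is forward invariant. It therefore has measure zero or one.

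Suppose that it has measure zero. Every invariant measure on $M$ projects to Lebesgue measure, so it equals $\mu$. Time averages of $\xi$ then converge uniformly on $M$ to the integral in (\ref{mean}). By (a) and (\ref{norm}), a fixed iterate contracts uniformly near $M$. Hence there is $\varrho>0$ such that no orbit starting in $Q$ within $\varrho$ of $M_\theta$, at phase $\theta$, is lost.

On the other hand, $c\le c_n$, so the kicked reference orbit of Step 4 is also lost under $c$. It remains lost when its phase is changed slightly. As $\varphi$ lies below every reference orbit, the orbit of $\varphi(\theta)-2m_ne$ is lost for all $\theta$ near $\theta_n$. Since $\varphi(\theta)\in M_\theta$ almost everywhere, this is a contradiction once $2m_n<\varrho$.

Thus almost every $M_\theta$ has at least two points. No function equal to $\varphi$ almost everywhere can be continuous at such a $\theta$. $\square$

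\medskip
\noindent{\bf The fold of the MLC circuit:}

\noindent{\bf Lemma 2:} \emph{For each $0<f\le0.14$ there is $E$, with $|E+q|\le f$, such that the circuit forced by $E+f\sin\omega t$ has a $T$-periodic orbit in $x>-1$. This orbit crosses $x=1$ twice per period, transversally, and its period map satisfies the hypotheses of Theorem 2.}

\noindent{\bf Proof:} Put $v=x-1$, $w=y-a$ and $U=u+q$. For $x>-1$ the circuit equations are $\dot v=w-av-\kappa v_+$ and $\dot w=-\sigma w-v+U$. Let $\chi$ be the $T$-periodic indicator function of $[0,\Delta]$. We first study the linear system
\begin{equation}
\dot v=w-k_*(t)v,\qquad \dot w=-\sigma w-v+U,\qquad k_*=a+\kappa\chi .\label{lin}
\end{equation}

\emph{Choice of $\Delta$.} Let
\[
Z(s)=s+a+\frac1{s+\sigma}=\frac{(s-\lambda_+)(s-\lambda_-)}{s+\sigma},\qquad \lambda_+\simeq0.1904,\quad\lambda_-\simeq-0.1854 .
\]
The function $-1/Z$ is the transform of the positive kernel $K(t)$ equal to $K_+e^{\lambda_+t}$ for $t<0$ and $K_-e^{\lambda_-t}$ for $t>0$. Here $K_\pm=(\sigma+\lambda_\pm)/(\lambda_+-\lambda_-)$ and $\int K=1/\gamma_0$. For $U=0$, periodic solutions of (\ref{lin}) correspond to fixed points of $v\mapsto\kappa K*(\chi v)$.

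On continuous periodic functions this operator is compact, and its kernel is strictly positive on $[0,\Delta]$. By the Krein-Rutman theorem \cite{KR}, its spectral radius is an eigenvalue with a strictly positive eigenfunction. The radius varies continuously from $0$ at $\Delta=0$ to $\kappa/\gamma_0>1$ at $\Delta=T$. Fix $\Delta$ for which it equals $1$. We obtain a periodic solution $(\psi,-\phi)$ of the unforced system, with
\[
\psi>0,\qquad \phi(t)=\int_0^\infty e^{-\sigma s}\psi(t-s)\,ds>0 .
\]
Since $e^{-|\lambda_\pm|T}<0.2$ and $K_++K_-<5.42$, the periodized kernel is less than $7$. Hence $\kappa\Delta>1/7$, and the second Floquet multiplier is
\[
\rho=\exp(0.005\,T-\kappa\Delta)\in(0,1).
\]
Next, average $\dot\psi/\psi=-\phi/\psi-k_*$ over a period. By Jensen's inequality, the mean of $\psi(t-s)/\psi(t)$ is at least $1$. The mean of $k_*$ is therefore at most $-1/\sigma$, that is,
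\begin{equation}
\kappa\Delta/T\le\gamma_0,\qquad\mbox{and so}\quad\Delta<0.65 .\label{duty}
\end{equation}

\emph{The orbit.} Let $U=U_0+U_1\cos\omega t+U_2\sin\omega t$. Periodicity and $v(0)=v(\Delta)=0$ are four homogeneous linear conditions on the five numbers $v(0),w(0),U_0,U_1,U_2$. Take a non-zero solution. Then $U\not\equiv0$, because a multiple of $\psi$ with a zero is trivial. The function $W=\psi w+\phi v$ satisfies
\[
\frac{d}{dt}\frac v\psi=\frac W{\psi^2},\qquad \frac{d}{dt}\left(e^\Theta W\right)=e^\Theta\psi U,\qquad \Theta=\int_0^t(\sigma+k_*).
\]
If $v$ had a third zero or a multiple zero in a period, Rolle's theorem would give three zeros per period of $W$, and then of $U$. This is impossible. So $v$ has exactly two zeros per period, both simple, and the same argument gives two zeros of $U$.

Rescale the solution so that $v>0$ on $(0,\Delta)$ and the sinusoidal part of $U$ has amplitude $f$. Then $\chi v=v_+$ and $|U_0|\le f$. Up to a shift of the time origin, the force is $E+f\sin\omega t$ with $E=U_0-q$.

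We must check that $v>-2$. On $(\Delta,T)$ we have $\ddot v-0.005\dot v-qv=U$. Subtract the sinusoidal particular solution, whose amplitude is at most $f/(\omega^2+q)<0.26$. The remainder has right-hand side $U_0\le0.14$ and boundary values above $-0.26$. The function $-0.26-0.0725(t-\Delta)(T-t)$ gives a right-hand side greater than $0.14$, so it lies below the remainder by the maximum principle. Hence $v\ge-0.52-0.0725\,T^2/4>-2$, and we have an orbit of the circuit.

\emph{Non-degeneracy.} Take the period map $P$ at a time $t_0\in(\Delta,T)$, with the origin on this orbit. It is smooth because the crossings are transversal. Its multipliers are $1$ and $\rho$, and $e=(\psi(t_0),-\phi(t_0))$. Since $k_*(\Delta-t)=k_*(t)$, the adjoint system has the positive periodic solution
\[
\ell(t)=(\ell_1,\ell_2)=(\psi(\Delta-t),\,\phi(\Delta-t)).
\]
The solution starting from $se$ has $\tilde v=v+s\psi+o(s)$, and
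\[
\ell(t_0)\cdot(P(se)-se)=-\kappa\int_{t_0}^{t_0+T}\ell_1\,(\tilde v_+-\chi\tilde v)\,dt .
\]
The bracket vanishes except near the two crossings. Near each of them it is non-negative, with integral $s^2\psi^2/(2|\dot v|)+o(s^2)$. Therefore
\[
\ell(t_0)\cdot D^2P(0)(e,e)=-\kappa\sum_{t=0,\Delta}\frac{\ell_1\psi^2}{|\dot v|}\ne0.\qquad\square
\]

\medskip
\noindent{\bf Stability of the synchronized state:}

\noindent{\bf Lemma 3:} \emph{For $k=k_*$ and every $\gamma>0$, both Floquet multipliers of (\ref{var}) lie inside the unit circle.}

\noindent{\bf Proof:} For $\gamma>1.02$, the quantity $v^2+w^2$ decays exponentially. The product of the multipliers is $\rho e^{-\gamma T}<1$. By continuity in $\gamma$, it suffices to exclude the multipliers $\pm1$.

Suppose that one of them occurs. The corresponding real solution has a Fourier series with frequencies $\Omega_n=0.36\,n$, where $n$ is odd for the multiplier $-1$ and even for $+1$. The function $h=\chi v$ is not zero, and $(Z(i\Omega_n)+\gamma)\hat v_n=-\kappa\hat h_n$. Writing $\langle\cdot\rangle$ for the time average, we have
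\[
\langle h^2\rangle=\langle hv\rangle=\sum_n\mathrm{Re}\,\big(\overline{\hat h_n}\,\hat v_n\big),\qquad |\hat h_n|^2\le\frac\Delta T\langle h^2\rangle .
\]
The term $n=0$ is absent for the multiplier $-1$. It is non-positive if $\gamma\ge\gamma_0$, because $Z(0)=-\gamma_0$. In these two cases, (\ref{duty}) and $\mathrm{Re}\,Z(i\Omega_n)\ge-1.02$ give
\[
1\le2\gamma_0\sum_{n>0}\min\left(\frac1{2I_n},\frac{1.02}{I_n^2}\right),\qquad I_n=\mathrm{Im}\,Z(i\Omega_n)=\Omega_n\left(1-\frac1{\sigma^2+\Omega_n^2}\right),
\]
where the sum runs over one parity. As $I_n$ increases with $n$, the odd sum is the larger. We have $I_1>0.0496$, $I_3>0.588$ and $I_n>0.275\,n$ for $n\ge5$. The right-hand side is thus less than $2(0.0348)(10.1+0.86+1.7)<0.89$, a contradiction.

There remains the multiplier $+1$ with $0<\gamma<\gamma_0$. On $[\Delta,T]$ the system is a saddle, so the vector $(v,w)$ turns by less than $\pi$. On $[0,\Delta]$ it is a focus of frequency less than $1$, and $\Delta<\pi$, so the vector again turns by less than $\pi$. The periodic solution therefore has winding number zero. The axis $v=0$ can only be crossed clockwise, so $v$ never vanishes. But
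\[
\frac d{dt}(\ell_1v+\ell_2w)=-\gamma\,\ell_1v
\]
then has a fixed sign, which contradicts periodicity. $\square$

\medskip
\noindent{\bf Complete synchronization (proof of Theorem 1(i)):}

Take the orbit of Lemma 2. On a short interval ending at $t_0$ it lies in $|x|<1$, where the circuit is linear. Let $X(t)$ be the first component of the unforced solution of this linear system passing through $e$ at $t_0$. Multiply $X$ by a smooth function that equals $0$ near the start of the interval and $1$ near its end, and call the product $\tilde X$. Define
\[
p=\ddot{\tilde X}+(\sigma+a)\dot{\tilde X}-q\tilde X
\]
on this interval, and $p=0$ elsewhere. For nearby orbits and small $c$, the smooth pulse $cp$ displaces the state at $t_0$ by exactly $ce$. The force (\ref{force}) thus produces the map (\ref{map}), and Theorem 2 gives an SNA with $\Lambda(0)<0$. Its orbits cross $x=1$ transversally. Their slope $k(t)$ differs from $k_*(t)$ only during a time $O(r)$ in each period.

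We treat small $\gamma$ first. In (\ref{var}), the ratio $s=-v/w$ obeys
\[
\dot s=-1-(k+\gamma-\sigma)s-s^2,\qquad \dot w/w=s-\sigma .
\]
For $k=k_*$ and $\gamma=0$, the periodic solution $s=\psi/\phi>0$ is attracting, because $\rho<1$. Hence there is $\gamma_1>0$ such that, for $\gamma\le\gamma_1$ and all small $r$, the one-period matrices preserve a fixed narrow cone about $e$. The solution starting at $e$ then grows at the rate $\Lambda(\gamma)$ and keeps $s$ in a compact subset of $(0,\infty)$. There, increasing $\gamma$ decreases $s$ and hence $\dot w/w$. So $\Lambda(\gamma)\le\Lambda(0)<0$.

For $\gamma_1\le\gamma\le1.02$, the one-period matrices are uniformly close to the stable matrices of Lemma 3. By compactness of this range, $\Lambda(\gamma)<0$ throughout it when $r$ is small. For $\gamma>1.02$, $v^2+w^2$ decays exponentially.

All Lyapunov exponents of the graph $(\varphi,\dots,\varphi)$ are therefore negative, for every $L$ and every $\epsilon\ge0$. Lemma 1 gives the attraction property. $\square$

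\medskip
\noindent{\bf Synchronization along the rows (proof of Theorem 1(ii)):}

The row-synchronized states form an invariant subspace, on which (\ref{net}) reduces to two coupled circuits. At $\epsilon=0$, place the first circuit on the orbit of Lemma 2. In $x<-1$ the second obeys
\[
\ddot x+0.465\,\dot x+0.44175\,(x+1)=U-2q .
\]
The attracting periodic solution of this equation stays in that region for $f\le0.03$, because
\[
x+1\le\frac{f-2q}{0.44175}+\frac f{0.465\,\omega}<0 .
\]
The pair of orbits satisfies the hypotheses of Theorem 2 with $d=4$. The bias unfolds this fold, since $\ell\cdot\partial_EP=\int_0^T\ell_2\,dt>0$. By the implicit function theorem, the fold persists along a curve $E(\epsilon)$ for small $\epsilon$.

Just before $t_0$, both circuits are linear. At $\epsilon=0$ each is controllable from $u$, and their spectra are disjoint, one being a saddle and the other a focus. The pair is therefore controllable from the common force, and it remains so for small $\epsilon$. Hence a smooth pulse $p$ produces the displacement $e$, and Theorem 2 gives an SNA in the row-synchronized subspace.

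The transverse variational blocks are obtained from the four-dimensional one by adding $\gamma=\epsilon\lambda$ to both slopes. Here $\lambda\in(0,4)$ is a non-zero Laplacian eigenvalue of a path with $n$ nodes. On the periodic orbit, the critical multiplier equals $1$ at $\gamma=0$. Its $\gamma$-derivative at $\epsilon=\gamma=0$ is
\[
-\frac1{\ell(t_0)\cdot e}\int_0^T\ell_1\psi\,dt\ne0,
\]
and this is negative by Lemma 3. So all transverse blocks are stable for small $\epsilon>0$, and they remain stable on the SNA when $r$ is small. Lemma 1 completes the proof. $\square$

\section{Conclusion}

Mutual coupling cannot create an SNA with negative Lyapunov exponents in a periodically forced network of MLC circuits. A constant bias and an arbitrarily weak smooth quasiperiodic signal can create one, at the circuit parameters and the sinusoidal amplitude of Ref.~\cite{Source}, and for every irrational frequency ratio. The completely synchronized SNA is stable in every undirected network at every coupling strength. Row-synchronized SNAs exist at smaller amplitude and weak coupling. Theorem 2 applies to other forced oscillators with a fold of the same kind.

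The result has limits. The modulation $c$ is constructed rather than sinusoidal, and we prove neither persistence under changes of the force nor a value for the fractal dimension. As in Refs.~\cite{Jager,Fuhrmann}, the SNA attracts in the measure-theoretic sense \cite{Milnor}: by Step 5, arbitrarily small kicks at suitable phases eject an orbit from it. An existence proof for a force consisting of two pure sinusoids remains open.

\end{document}
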